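\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Bier}{Bier}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\title{Neighborliness and Missing Faces of Murai Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murai spheres extend Bier spheres from simplicial complexes to multicomplexes. We solve the problem, raised by Limonchenko and Vavpeti\v{c}, of classifying the neighborly ones. For $d\geq 4$, the neighborly Murai $(d-1)$-spheres are precisely the neighborly spheres with at most $d+3$ vertices, together with sixteen $4$-spheres on nine vertices. The latter correspond to the directed graphs on three vertices.
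\end{abstract}

\section{Introduction}\label{sec:intro}
A simplicial $(d-1)$-sphere is \emph{$k$-neighborly} if every set of at most $k$ of its vertices is a face, and \emph{neighborly} if it is $\lfloor d/2\rfloor$-neighborly. This paper concerns the following question about the spheres that Murai \cite{Murai} attached to multicomplexes.

\begin{problem}(Limonchenko and Vavpeti\v{c} \cite[Problem 5.4]{LV})\label{prob}
Determine all the Murai spheres which are neighborly.
\end{problem}

For $d\leq 3$ every $(d-1)$-sphere is neighborly, so the problem is about $d\geq 4$.

Let us recall the construction. Fix a vector $c=(c_1,\dots,c_m)$ of positive integers and let
$$Q_c=\{a\in\mathbb{Z}^m:\ 0\leq a_i\leq c_i \text{ for all } i\},$$
ordered componentwise. We write $|a|=\sum_i a_i$, $\supp(a)=\{i: a_i>0\}$, and $e_i$ for the $i$-th unit vector. A \emph{proper $c$-multicomplex} is a subset $\emptyset\neq M\subsetneq Q_c$ such that $b\leq a\in M$ and $b\in Q_c$ imply $b\in M$. Put
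$$X_i=\{(i,0),(i,1),\dots,(i,c_i)\},\qquad X=X_1\cup\dots\cup X_m,$$
and for $a\in Q_c$ let $F(a)=X\setminus\{(1,a_1),\dots,(m,a_m)\}$. Murai showed that the complex $B_c(M)$ with facets $F(a)$, $a\in M$, is a ball of dimension $|c|-1$. Its boundary
$$\Bier_c(M)=\partial B_c(M)$$
is thus a $(d-1)$-sphere, where $d=|c|-1$. A \emph{Murai sphere} is a simplicial complex isomorphic to some $\Bier_c(M)$. An element $x\in X$ counts as a vertex only if $\{x\}$ is a face. Throughout, $d\geq 2$.

The case $c=(1,\dots,1)$ gives Bier spheres, for which see Bj\"orner, Paffenholz, Sj\"ostrand and Ziegler \cite{BPSZ}. Limonchenko and Vavpeti\v{c} \cite{LV} showed that the only neighborly Bier spheres of dimension at least three are boundaries of simplices. They also found, in infinitely many dimensions, neighborly Murai spheres which are not joins of boundaries of simplices.

We give a complete answer to Problem \ref{prob}. The arguments are elementary.

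\begin{theorem}\label{thm:main}
Let $d\geq 4$.

(1) Every simplicial $(d-1)$-sphere with at most $d+3$ vertices, and in particular every neighborly one, is a Murai sphere.

(2) If a neighborly Murai $(d-1)$-sphere has more than $d+3$ vertices, then $d=5$ and the sphere has $9$ vertices.

(3) Up to isomorphism there are exactly $16$ neighborly Murai $4$-spheres with $9$ vertices. They are in bijection with the isomorphism classes of directed graphs on three vertices.
\end{theorem}

\begin{remarks}
(1) For even $d$, a neighborly $d$-polytope with at most $d+3$ vertices is combinatorially equivalent to a cyclic polytope \cite[Section 7.2]{Grunbaum}. As spheres with so few vertices are polytopal \cite{Mani}, for each even $d\geq 4$ there are exactly three neighborly Murai $(d-1)$-spheres: the boundaries of the cyclic $d$-polytopes with $d+1$, $d+2$ and $d+3$ vertices.
\\
(2) Theorem \ref{thm:main} classifies the spheres up to isomorphism. The pairs $(c,M)$ which produce them are listed in Corollary \ref{cor:pairs}.
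\\
(3) Part (2) comes from a bound on the number of vertices of a $k$-neighborly Murai sphere. This bound is sharp for all $d$ and all $k\leq d/2$; see Theorem \ref{thm:bound}.
\end{remarks}

The plan of the paper is the following. In Section \ref{sec:missing} we recall the missing faces of a Murai sphere and count its vertices. In Section \ref{sec:vertices} we characterize $k$-neighborliness in terms of the multicomplex and prove Theorem \ref{thm:main}(2). In Section \ref{sec:Gale} we turn Gale diagrams into multicomplexes, proving Theorem \ref{thm:main}(1). In Section \ref{sec:digraphs} we describe the exceptional spheres and prove Theorem \ref{thm:main}(3).

\section{Missing faces and duality}\label{sec:missing}
A \emph{missing face} of a complex is an inclusion-minimal set of its vertices which is not a face. For $a\in Q_c$ let
$$L(a)=\{(i,j)\in X:\ j<a_i\},\qquad U(a)=\{(i,j)\in X:\ j>a_i\}.$$
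Then $|L(a)|=|a|$ and $|U(a)|=|c|-|a|$. If $a\leq b$ then $L(a)\subseteq L(b)$ and $U(a)\supseteq U(b)$.

The next lemma is Murai's description \cite{Murai} of the face ideal of $\Bier_c(M)$, restated for sets. We include a proof, as everything below rests on it.

\begin{lemma}(Murai)\label{lem:nonfaces}
A set $G\subseteq X$ is a face of $\Bier_c(M)$ iff it contains none of the sets
\begin{equation}\label{eq:list}
X_i\ \ (1\leq i\leq m),\qquad L(a)\ \ (a\in Q_c\setminus M),\qquad U(a)\ \ (a\in M).
\end{equation}
\end{lemma}
\noindent\emph{Proof:}
The sets $F(a)$, $a\in Q_c$, are the facets of the sphere $\partial X_1*\dots*\partial X_m$, where $\partial X_i$ is the boundary of the simplex on $X_i$ and $*$ denotes join. Two of them, $F(a)$ and $F(b)$, share a ridge iff $a$ and $b$ differ in exactly one coordinate. Hence the facets of $\partial B_c(M)$ are the sets $F(a)\cap F(b)$ where $a\in M$ and $b\notin M$ differ in exactly one coordinate.

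Let $A_i=\{j:\ (i,j)\in X_i\setminus G\}$ and $A=A_1\times\dots\times A_m$. Then $G\subseteq F(a)$ iff $a\in A$. Any two elements of $A$ are connected inside $A$ by changing one coordinate at a time. Thus $G$ is a face iff $A$ meets both $M$ and $Q_c\setminus M$. As $M$ is closed downwards, this happens iff $A\neq\emptyset$, the least element of $A$ is in $M$, and the greatest element of $A$ is not.

Now $A=\emptyset$ iff $G$ contains some $X_i$. If $A\neq\emptyset$, then $L(a)\subseteq G$ iff $a\leq\min A$, and $U(a)\subseteq G$ iff $\max A\leq a$. The assertion follows. $\square$

\medskip
The \emph{Alexander dual} of $M$ is the proper $c$-multicomplex
$$M^\vee=\{a\in Q_c:\ c-a\notin M\}.$$
The involution $(i,j)\mapsto(i,c_i-j)$ of $X$ preserves each $X_i$ and exchanges $L(a)$ with $U(c-a)$. So Lemma \ref{lem:nonfaces} gives the isomorphism $\Bier_c(M)\cong\Bier_c(M^\vee)$, also due to Murai.

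Call $M$ \emph{reduced} if $c-e_i\notin M$ for all $i$, and let
$$I(M)=\{i:\ e_i\in M\}.$$
Every $a\in M$ satisfies $\supp(a)\subseteq I(M)$.

\begin{lemma}\label{lem:reduced}
Let $M$ be a proper $c$-multicomplex and $d=|c|-1$.

(1) If $M$ is reduced, then the elements of $X$ which are not vertices of $\Bier_c(M)$ are the pairs $(i,0)$ with $i\notin I(M)$. The number of vertices is $d+1+|I(M)|$.

(2) If neither $M$ nor $M^\vee$ is reduced, then for some $i$ we have $c_i=1$ and $M=\{a\in Q_c: a_i=0\}$. For such $M$ the sphere $\Bier_c(M)$ is the join of the complexes $\partial X_j$, $j\neq i$, and it has $d+m-1$ vertices.
\end{lemma}
\noindent\emph{Proof:}
(1) As $0\in M$ and $c\notin M$, no set in (\ref{eq:list}) is empty. The singletons in (\ref{eq:list}) are $L(e_i)=\{(i,0)\}$ for $e_i\notin M$, and $U(c-e_i)=\{(i,c_i)\}$ for $c-e_i\in M$. The second kind does not occur for reduced $M$. Since $|X|=d+1+m$, the count follows.

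(2) By assumption there are $i,j$ with $c-e_j\in M$ and $e_i\notin M$. Then $e_i\not\leq c-e_j$, which forces $i=j$ and $c_i=1$. Every $a$ with $a_i=0$ lies below $c-e_i$, and every other $a$ lies above $e_i$, so $M$ is as stated.

For such $M$, neither $(i,0)$ nor $(i,1)$ is a vertex, and every set in (\ref{eq:list}) other than the sets $X_j$, $j\neq i$, contains one of these two elements. Now apply Lemma \ref{lem:nonfaces}. $\square$

\section{Neighborliness versus the number of vertices}\label{sec:vertices}
We first translate $k$-neighborliness into conditions on the multicomplex.

\begin{proposition}\label{prop:criterion}
Let $M$ be a reduced proper $c$-multicomplex, $d=|c|-1$, $I=I(M)$ and $k\geq 1$. Then $\Bier_c(M)$ is $k$-neighborly iff the following three conditions hold:

(a) $c_i\geq k$ for every $i\in I$;

(b) $M$ contains every $a\in Q_c$ with $\supp(a)\subseteq I$ and $|a|\leq k$;

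(c) $|a|\leq d-k$ for every $a\in M$.
\end{proposition}
\noindent\emph{Proof:}
By Lemma \ref{lem:nonfaces}, the sphere is $k$-neighborly iff each set in (\ref{eq:list}) that consists of vertices has at least $k+1$ elements. By Lemma \ref{lem:reduced}(1), these sets are: $X_i$ for $i\in I$; $L(a)$ for $a\notin M$ with $\supp(a)\subseteq I$; and $U(a)$ for all $a\in M$. Their sizes are $c_i+1$, $|a|$ and $d+1-|a|$, which gives (a), (b) and (c) respectively. $\square$

\begin{theorem}\label{thm:bound}
Let $1\leq k\leq d/2$. A $k$-neighborly Murai $(d-1)$-sphere with $n$ vertices exists iff
$$d+1\leq n\leq d+1+\left\lfloor\frac{d+1}{k}\right\rfloor.$$
\end{theorem}
\noindent\emph{Proof:}
Every $(d-1)$-sphere has at least $d+1$ vertices. Let $\Bier_c(M)$ be $k$-neighborly with $n$ vertices. If $M$ is reduced, then Lemma \ref{lem:reduced}(1) and condition (a) give
\begin{equation}\label{eq:reduced}
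k(n-d-1)=k|I(M)|\leq\sum_{i\in I(M)}c_i\leq |c|=d+1.
\end{equation}
The same bound on $n$ holds if $M^\vee$ is reduced. Otherwise we are in the case of Lemma \ref{lem:reduced}(2). There each $X_j$ with $j\neq i$ is a missing face, so $c_j\geq k$, and
\begin{equation}\label{eq:join}
k(n-d)=k(m-1)\leq\sum_{j\neq i}c_j=d.
\end{equation}
This proves the upper bound.

Conversely, let $n=d+1+s$ with $0\leq s\leq (d+1)/k$. For $s=0$ take $c=(d+1)$ and $M=\{0\}$; the sphere is the boundary of a $d$-simplex. For $s\geq 1$ choose $c\in\mathbb{Z}^s$ with all $c_i\geq k$ and $|c|=d+1$, and let $M=\{a\in Q_c:\ |a|\leq k\}$. This $M$ is reduced, as $k<d$, and $|I(M)|=s$. Conditions (a) and (b) hold by construction, and (c) holds as $k\leq d-k$. $\square$

\begin{corollary}\label{cor:pairs}
Let $d=|c|-1$ and $k=\lfloor d/2\rfloor$. The sphere $\Bier_c(M)$ is neighborly iff, possibly after replacing $M$ by $M^\vee$, one of the following holds.

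(1) For some $i$ we have $c_i=1$, $c_j\geq k$ for all $j\neq i$, and $M=\{a\in Q_c: a_i=0\}$.

(2) There is a set $I\subseteq\{1,\dots,m\}$ with $c_i\geq k$ for all $i\in I$ such that
$$M=\{a\in Q_c:\ \supp(a)\subseteq I,\ |a|\leq k\}\cup S.$$
Here $S=\emptyset$ if $d$ is even, and $S$ is an arbitrary set of vectors $a\in Q_c$ with $\supp(a)\subseteq I$ and $|a|=k+1$ if $d$ is odd.
\end{corollary}
\noindent\emph{Proof:}
The join in Lemma \ref{lem:reduced}(2) is neighborly iff $c_j\geq k$ for all $j\neq i$, which is case (1). For reduced $M$, conditions (a)--(c) imply (2) with $I=I(M)$, since $d-k$ equals $k$ for even $d$ and $k+1$ for odd $d$. Conversely, a set $M$ as in (2) is a proper multicomplex with $I(M)=I$. It is reduced because $d-k<d$, and it satisfies (a)--(c). $\square$

\medskip
\noindent\emph{Proof of Theorem \ref{thm:main}(2):}
Let $\Bier_c(M)$ be neighborly with $n\geq d+4$ vertices, and let $k=\lfloor d/2\rfloor\geq 2$. Inequality (\ref{eq:join}) would give $4k\leq d\leq 2k+1$, which is impossible. So we may assume that $M$ is reduced. By (\ref{eq:reduced}),
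$$3k\leq k|I(M)|\leq\sum_{i\in I(M)}c_i\leq |c|=d+1\leq 2k+2.$$
Hence $k=2$ and equality holds throughout. This gives $d=5$, $|I(M)|=3$ and $n=9$. As all entries of $c$ are positive, it also gives $m=3$ and $c=(2,2,2)$. $\square$

\section{Murai spheres and Gale diagrams}\label{sec:Gale}
Mani \cite{Mani} proved that a simplicial $(d-1)$-sphere with at most $d+3$ vertices is isomorphic to the boundary complex of a simplicial polytope. Such polytopes are classified by their Gale diagrams; see Gr\"unbaum \cite[Sections 6.1--6.3]{Grunbaum}. In terms of missing faces, the two results read as follows.

\begin{theorem}\label{thm:Gale}
Let $K$ be a simplicial $(d-1)$-sphere with $n\leq d+3$ vertices.

(1) If $n=d+1$, then $K$ is the boundary of a simplex.

(2) If $n=d+2$, then $K$ is the join of the boundaries of two simplices of positive dimension.

(3) If $n=d+3$, then for some $r\geq 1$ the vertex set of $K$ has a partition into nonempty sets $V_1,\dots,V_{2r+1}$ such that the missing faces of $K$ are the $2r+1$ unions of $r$ cyclically consecutive parts.
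\end{theorem}

We will encode the cyclic pattern in (3) by a staircase in the plane.

\medskip
\noindent\emph{Proof of Theorem \ref{thm:main}(1):}
The boundary of a simplex arises from $c=(d+1)$ and $M=\{0\}$. The join of the boundaries of a $p$-simplex and a $q$-simplex arises from $c=(p,q,1)$ and $M=\{a: a_3=0\}$, by Lemma \ref{lem:reduced}(2).

Let $K$ be as in Theorem \ref{thm:Gale}(3). For $0\leq s\leq r$ put
$$p_s=\sum_{t=r-s+1}^{r}|V_t|,\qquad q_s=\sum_{t=r+1}^{r+s}|V_t|,$$
and let $c=(p_r-1,\ q_r-1,\ |V_{2r+1}|)$. The numbers $p_r$ and $q_r$ are sizes of missing faces, hence at least $2$, so the entries of $c$ are positive. Also $|c|=n-2=d+1$.

Identify the vertex set of $K$ with $X\setminus\{(3,0)\}$ as follows. The elements $(1,0),(1,1),\dots$ of $X_1$ run first through $V_r$, then through $V_{r-1}$, and so on down to $V_1$. The elements $(2,0),(2,1),\dots$ of $X_2$ run through $V_{r+1},V_{r+2},\dots,V_{2r}$ in this order. Finally, $X_3\setminus\{(3,0)\}=V_{2r+1}$.

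Let $M$ be the multicomplex whose maximal elements are
$$b_s=(p_s-1,\ q_{r+1-s}-1,\ 0),\qquad 1\leq s\leq r.$$
It is proper, as $e_3\notin M$. Consider $a=(a_1,a_2,0)\in Q_c$, and let $0\leq s\leq r-1$ be such that $p_s\leq a_1<p_{s+1}$. Then $a\in M$ iff $a_2<q_{r-s}$, and for $s=0$ this always holds. Hence the minimal elements of $Q_c\setminus M$ are $e_3$ and
$$b'_s=(p_s,\ q_{r-s},\ 0),\qquad 1\leq s\leq r-1.$$

In (\ref{eq:list}) it suffices to take $L(a)$ for minimal $a\notin M$ and $U(a)$ for maximal $a\in M$. We may also omit $X_3$, which contains $L(e_3)=\{(3,0)\}$. Thus the faces of $\Bier_c(M)$ are the subsets of $X\setminus\{(3,0)\}$ containing none of
\begin{align*}
X_1&=V_1\cup\dots\cup V_r,\\
L(b'_s)&=V_{r-s+1}\cup\dots\cup V_{2r-s} &&(1\leq s\leq r-1),\\
X_2&=V_{r+1}\cup\dots\cup V_{2r},\\
U(b_s)&=(V_{2r+2-s}\cup\dots\cup V_{2r+1})\cup(V_1\cup\dots\cup V_{r-s}) &&(1\leq s\leq r).
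\end{align*}
These are the $2r+1$ unions of $r$ cyclically consecutive parts. Therefore $\Bier_c(M)\cong K$. $\square$

\section{Murai spheres and directed graphs}\label{sec:digraphs}
In this section $c=(2,2,2)$, and we abbreviate $(i,s)\in X$ to $i_s$. A \emph{directed graph} on $\{1,2,3\}$ is a set $D$ of ordered pairs $ij$ with $i\neq j$, called arcs.

The vectors $a\in Q_c$ with $|a|=3$ are $(1,1,1)$ and the six vectors $2e_i+e_j$ with $i\neq j$. Define
$$M_D=\{a\in Q_c:\ |a|\leq 2\}\cup\{2e_i+e_j:\ i\neq j,\ ij\notin D\},\qquad K_D=\Bier_c(M_D).$$

\begin{lemma}\label{lem:KD}
Each $K_D$ is a neighborly $4$-sphere with $9$ vertices, and every neighborly Murai $4$-sphere with $9$ vertices is isomorphic to some $K_D$. The complex $K_D$ has exactly ten missing faces of size three, namely $X_1$, $X_2$, $X_3$, $\{1_0,2_0,3_0\}$, and, for each ordering $(i,j,l)$ of $\{1,2,3\}$, the set
\begin{equation}\label{eq:triangles}
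\{i_0,i_1,j_0\}\ \text{ if } ij\in D,\qquad\quad \{l_1,l_2,j_2\}\ \text{ if } ij\notin D.
\end{equation}
\end{lemma}
\noindent\emph{Proof:}
The first assertion follows from Corollary \ref{cor:pairs}(2) and Lemma \ref{lem:reduced}(1).

By the proof of Theorem \ref{thm:main}(2), any neighborly Murai $4$-sphere with $9$ vertices is isomorphic to $\Bier_c(M)$ for $c=(2,2,2)$ and a reduced $M$ with $I(M)=\{1,2,3\}$. By Proposition \ref{prop:criterion}, $M$ contains all $a$ with $|a|\leq 2$ and no $a$ with $|a|\geq 4$. As $|c|=6$, the same is true of $M^\vee$. Exactly one of $M$ and $M^\vee$ omits $(1,1,1)$, and that one has the form $M_D$.

Since $K_D$ is $2$-neighborly, its missing faces of size three are the sets of size three in (\ref{eq:list}). It remains to note that $L(1,1,1)=\{1_0,2_0,3_0\}$, $L(2e_i+e_j)=\{i_0,i_1,j_0\}$ and $U(2e_i+e_j)=\{l_1,l_2,j_2\}$. $\square$

\medskip
We call these ten sets the \emph{missing triangles} of $K_D$. For a vertex $v$, let $w(v)$ be the number of missing triangles containing $v$.

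\begin{lemma}\label{lem:weights}
Let $l\in\{1,2,3\}$ have outdegree $\alpha$ and indegree $\beta$ in $D$, and let $\gamma$ be the number of arcs of $D$ not incident with $l$. Then
$$w(l_0)=2+\alpha+\beta,\qquad w(l_1)=3+\alpha-\gamma,\qquad w(l_2)=5-\beta-\gamma.$$
\end{lemma}
\noindent\emph{Proof:}
All three vertices lie in $X_l$, and $l_0$ lies also in $\{1_0,2_0,3_0\}$. Among the sets of the first kind in (\ref{eq:triangles}), $\alpha+\beta$ contain $l_0$, $\alpha$ contain $l_1$, and none contains $l_2$. Among those of the second kind, none contains $l_0$, $2-\gamma$ contain $l_1$, and $(2-\gamma)+(2-\beta)$ contain $l_2$. $\square$

\medskip
\noindent\emph{Proof of Theorem \ref{thm:main}(3):}
Permuting the coordinates shows that isomorphic directed graphs give isomorphic spheres. Of the $64$ directed graphs on $\{1,2,3\}$, each transposition fixes $8$ and each $3$-cycle fixes $4$. So there are $(64+3\cdot 8+2\cdot 4)/6=16$ isomorphism classes. By Lemma \ref{lem:KD}, it is enough to exhibit $16$ directed graphs whose spheres are pairwise non-isomorphic.

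The multiset of the nine numbers $w(v)$ is an isomorphism invariant of $K_D$. Lemma \ref{lem:weights} gives the following values, listed in increasing order.

\begin{center}
\begin{tabular}{r|l|c}
 & arcs of $D$ & values of $w$\\ \hline
1 & none & $2,2,2,3,3,3,5,5,5$\\
2 & $12$ & $2,2,3,3,3,4,4,4,5$\\
3 & $12,21$ & $1,2,3,4,4,4,4,4,4$\\
4 & $12,13$ & $2,2,3,3,3,3,4,5,5$\\
5 & $21,31$ & $3,3,3,3,3,3,4,4,4$\\
6 & $12,23$ & $2,3,3,3,3,4,4,4,4$\\
7 & $12,21,31$ & $2,3,3,3,3,3,4,4,5$\\
8 & $12,21,13$ & $1,2,3,3,3,4,4,5,5$\\
9 & $12,13,23$ & $2,2,3,3,4,4,4,4,4$\\
10 & $12,23,31$ & $3,3,3,3,3,3,4,4,4$\\
11 & $12,21,13,31$ & $2,2,2,2,3,4,4,5,6$\\
12 & $12,21,31,32$ & $2,2,3,3,3,3,4,5,5$\\
13 & $12,21,13,23$ & $1,1,3,3,4,4,4,5,5$\\
14 & $12,21,13,32$ & $2,2,2,3,3,4,4,5,5$\\
15 & $21,13,31,23,32$ & $1,2,2,2,3,4,5,5,6$\\
16 & all six & $1,1,1,3,3,3,6,6,6$
\end{tabular}
\end{center}

The only repetitions occur in rows 5 and 10, and in rows 4 and 12.

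In row 10 the vertices with $w=4$ are $1_0,2_0,3_0$, and they form a missing triangle. In row 5 the vertices with $w=4$ are $1_0,2_2,3_2$, and they do not. So these two spheres are not isomorphic.

In row 12 the vertices with $w=5$ are $1_0,2_0$, and those with $w=2$ are $1_2,2_2$. Thus each vertex with $w=5$ shares a missing triangle, namely $X_1$ or $X_2$, with a vertex with $w=2$. In row 4 we have $w(1_1)=5$, and the vertices with $w=2$ are $2_1,3_1$. By Lemma \ref{lem:KD}, no missing triangle contains two of $1_1,2_1,3_1$. So these two spheres are not isomorphic either. $\square$

\end{document}
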